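\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Jac}{\mathcal{J}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\title{Which Closed Forms Define Holonomic Sequences?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be composed of algebraic operations, $\exp$, $\log$, trigonometric functions and their
inverses, and the floor function. Suppose that the arguments of the trigonometric functions and
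floors have size at most $\exp(n^{o(1)})$ at $x=n$. We show that $(f(n))$ is holonomic if and only
if it is eventually a sum of rational functions times exponentials. The case of bounded arguments
solves a problem of Bell, Gerhold, Klazar, and Luca. The statement becomes false if arguments of
size $\exp(\O(n^2))$ are admitted. We also prove a quantitative form; for instance, such an $f$ can
agree with $n!$, or with the $n$th harmonic number, for only $\O(N^{1-\theta})$ integers $n\le N$,
where $\theta>0$.
\end{abstract}

\section{Introduction}

We call a complex sequence $(a_n)$ {\em holonomic} when a relation
\[
  p_0(n)a_n+p_1(n)a_{n+1}+\dots+p_d(n)a_{n+d}=0
\]
with polynomials $p_k$, not all zero, holds for all large $n$. The obvious examples are the
sequences which, for large $n$, have the form
\begin{equation}\label{eq:triv}
  a_n=\sum_{i=1}^m r_i(n)\lambda_i^n,\qquad r_i\in\C(x),\quad \lambda_i\in\C\setminus\{0\}.
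\end{equation}
These will be called {\em trivial}. Equivalently, $p(n)a_n$ eventually satisfies a recurrence with
constant coefficients, for some nonzero polynomial $p$. A periodic interlacement of trivial
sequences is trivial.

Non-holonomicity of sequences like $\sqrt n$, $n^n$, and $\log n$ was proved by
Gerhold~\cite{Ge04}, by Flajolet, Gerhold, and Salvy~\cite{FGS05}, and by Klazar~\cite{Kl05}.
Bell, Gerhold, Klazar, and Luca~\cite{BGKL} dealt with whole classes of functions, among them
$\R(x,\log x,\arctan x)$, the algebraic functions, and the rational functions of $x$ and real
exponentials. Further families were treated in~\cite{FGS10} by means of Lindel\"of integrals. These
proofs exploit special features of the function at hand, usually its singularities or asymptotics.
The first open problem of~\cite{BGKL} asks for all functions, elementary in the sense of
Khovanski{\u\i}~\cite{Kh91}, that define holonomic sequences. In that class the arguments of $\sin$
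and $\cos$ are bounded. We have found no solution in the literature, and we take up the following
wider

\bigskip\noindent
{\bf Question.} Can a closed form define a holonomic sequence that is not trivial?

\bigskip\noindent
By a {\em real closed form} we mean an expression obtained from $x$ and real constants by finitely
many operations of two kinds:
\begin{itemize}
\item[(1)] $\exp$, $\log$, $\arctan$, $\erf$, and semialgebraic functions of any number of variables
(arithmetic operations, real algebraic functions, $|\cdot|$, $\max$, and so on);
\item[(2)] $\sin$, $\cos$, and $\lfloor\cdot\rfloor$.
\end{itemize}
This includes $\tan$, $\arcsin$, $\arccos$, and powers $u^v$. A {\em closed form} is
$f=f_1+\im f_2$ with real closed forms $f_1,f_2$. Let $\mu_f(n)$ be the largest absolute value of an
argument to which an operation of kind~(2) is applied when $f(n)$ is evaluated, or $0$ if there is
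none. Some restriction on $\mu_f$ is needed, since by Laczkovich and Ruzsa~\cite{LR00} every integer
sequence has a closed form.

\begin{theorem}\label{thm:main}
Let $f$ be a closed form defined at all large integers. Suppose that, for each $\varepsilon>0$, we
have $\mu_f(n)\le\exp(n^\varepsilon)$ for all large $n$. Then $(f(n))$ is holonomic if and only if it
is trivial.
\end{theorem}

The operations may be nested arbitrarily, and those of kind~(1) may be applied to numbers of any
size. The hypothesis says that $\log\log(3+\mu_f(n))=o(\log n)$. We will see that it cannot be
weakened to $\O(\log n)$.

The closest results in difference algebra are the extensions of H\"older's theorem by Adamczewski,
Dreyfus, and Hardouin~\cite{ADH21} and by Dreyfus~\cite{Dr22}, which build on~\cite{HS08,SS19}. They
describe the differentially algebraic solutions of linear difference equations that are meromorphic
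on $\C$ or are Laurent series in $1/x$. A recurrence for $f(n)$ need not give a difference equation
for $f(x)$ at all, so we shall need a different, quantitative statement of this type.

Section~\ref{se:method} describes the method and proves a theorem stronger than
Theorem~\ref{thm:main}, subject to one proposition. Section~\ref{se:res} derives
Theorem~\ref{thm:main}, the solution of the problem from~\cite{BGKL}, and examples. The proposition
is proved in Sections~\ref{se:small}--\ref{se:A}. We end with some open problems.

\section{The Proving Method}\label{se:method}

The method of~\cite{BGKL} has two halves. Property~(B) extends a recurrence from the integers to a
functional equation, and property~(A) says that this equation cannot hold. The first step fails for
functions like $\sin(x^2)$. We therefore regard the integer parts hidden in the operations of
kind~(2) as unknown integer parameters. Our version of~(B) replaces these parameters by algebraic
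functions of small degree on a short interval. What survives of the recurrence is a single relation
between the values at $x$ and at $x+j$, for a large $j$ of our choice. Our version of~(A) rules out
such a relation.

\bigskip
{\bf Pfaffian systems.} A {\em Pfaffian chain} on $\R^s$ is a tuple
$\varphi=(\varphi_1,\dots,\varphi_\ell)$ of real analytic functions on $\R^s$ such that every
$\partial\varphi_i/\partial z_k$ is a polynomial in $z,\varphi_1,\dots,\varphi_i$. A {\em Pfaffian
system} $\Sigma$ consists of $s\ge2$ equations
\[
  F_1(y,z,\varphi(z))=\dots=F_s(y,z,\varphi(z))=0
\]
with real polynomials $F_i$, parameters $y\in\R^m$, and unknowns $z\in\R^s$. Its Jacobian determinant
with respect to $z$ is a polynomial $\Jac(y,z,\varphi(z))$. A solution is {\em regular} if
$\Jac\ne0$ there. We call $a\in\C$ a {\em $\Sigma$-value of height at most $H$} if $a=z_1+\im z_2$
for a regular solution with $y\in\Z^m$ and $\max|y_i|\le H$.

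\begin{theorem}\label{thm:general}
For every holonomic sequence $(a_n)$ there is $q\ge1$ such that each of the subsequences
$b_n=a_{qn+\nu}$, $0\le\nu<q$, is either trivial or has the following property. For every Pfaffian
system $\Sigma$ there is $\theta>0$ such that, for all large $N$,
\[
  \#\{1\le n\le N:\ b_n\text{ is a $\Sigma$-value of height at most }\exp(N^\theta)\}<N^{1-\theta}.
\]
\end{theorem}

Nothing is assumed here about the way the integer parameters depend on $n$.

\bigskip
{\bf Difference systems.} Let $K=\C(x)$, $\sigma f(x)=f(x+1)$, and $\delta=d/dx$. The {\em degree} of
a matrix over $K$ is its number of poles on the Riemann sphere, each counted with the largest order
that it has in an entry. The degree is invariant under $\sigma$ and subadditive under products, and
$\deg b^{-1}\le n\deg b$ for $b\in\GL_n(K)$.

We identify $A\in\GL_d(K)$ with the system $\sigma Y=AY$. Its transition matrices are
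\[
  A_j(x)=A(x+j-1)\cdots A(x+1)A(x).
\]
The systems $A$ and $\sigma(T)^{-1}AT$, $T\in\GL_d(K)$, are {\em equivalent}. A subspace
$U\subset K^d$ is {\em invariant} if $AU=\sigma(U)$. If the columns of $\Theta$ are a basis of $U$,
then $A\Theta=\sigma(\Theta)A'$, where $A'$ is the restricted system. We call $U$ {\em trivial} if
$A'$ is constant and diagonal for some basis.

Let $R$ be a Picard--Vessiot ring of $A$, with fundamental matrix $Y$ and Galois group
$G\subset\GL_d(\C)$ acting by $Y\mapsto Y\gamma$. We use the following standard
facts; see~\cite[Chapter~1]{PS97} and~\cite[Section~4]{ADH21}.
\begin{itemize}
\item[(G1)] For some $q\ge1$ the system $\sigma^qY=A_qY$ has a connected group. If $G$ is connected,
then every iterate $\sigma^\tau Y=A_\tau Y$ has the same Picard--Vessiot ring and the same group.
\item[(G2)] If $G$ is connected, then $Y=TZ$ with $T\in\GL_d(K)$ and $Z\in G(R)$, and $Z$ identifies
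$R$ with $K\otimes\C[G]$. The matrix $B=\sigma(T)^{-1}AT$ lies in $G(K)$; we call it a {\em reduced}
system with group $G$. For a rational representation $\pi:G\to\GL(W)$, the system $\pi(B)$ has group
$\pi(G)$. Its invariant subspaces are the spaces $K\otimes W'$ with $W'\subset W$ stable under $G$.
\item[(G3)] The group of a subsystem or quotient system is a quotient of $G$. A constant system has a
diagonalizable group.
\end{itemize}
In particular, when $G$ is connected, a subspace of columns or of rows that is invariant for an
iterate of $A$ is invariant for $A$.

\bigskip
{\bf Property (A). No relation across a long shift.} The following proposition is the main new
ingredient. Its proof is completed in Section~\ref{se:A}.

\begin{proposition}\label{prop:A}
Let $A\in\GL_d(K)$ have a connected Galois group. There is a trivial invariant subspace $U$, the
kernel of a polynomial matrix $\Lambda$, say, such that for every Pfaffian system $\Sigma$ the
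following holds with some constant $\kappa$.

Let $\Delta\ge2$. Let $(y(x),z(x))$ be regular solutions of $\Sigma$ that depend analytically on $x$
in a real interval, where each $y_i$ satisfies a nonzero polynomial equation in $(x,y_i)$ of degree
at most $\Delta$. Let $\Gamma,\tilde\Gamma\in K^{d\times s}$ have degree at most $\Delta$. If
\[
  \tilde\Gamma z\equiv A_j\Gamma z\qquad\text{and}\qquad\Lambda\Gamma z\not\equiv0,
\]
then $j\le\Delta^\kappa$.
\end{proposition}

{\bf Property (B). From integer points to arcs.} We use the sharpening of the Pila--Wilkie
theorem~\cite{PW06} due to Binyamini, Novikov, and Zak. Fix a Pfaffian chain $\varphi$ on $\R^s$ and
integers $p,k$. Consider the sets
\begin{equation}\label{eq:X}
  X=\{v\in[-\varrho,\varrho]^p:\ \text{some $z\in[-\varrho,\varrho]^s$ satisfies }\mathcal P(v,z)\},
\end{equation}
where $\mathcal P$ is a conjunction of $k$ conditions $P(v,z,\varphi(z))=0$ or
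$P(v,z,\varphi(z))\ne0$, with real polynomials $P$ of degree at most $D$.

\begin{theorem}[Binyamini, Novikov, Zak]\label{thm:BNZ}
There is $\kappa_0=\kappa_0(\varphi,p,k)$ such that, for all $D,H\ge10$ and $\varrho>0$, the integer
points of $X$ of maximum norm at most $H$ are covered by at most $(D\log H)^{\kappa_0}$ connected
$C^1$ manifolds contained in $X$. Each of them is open in a semialgebraic $C^1$ manifold that is
described by at most $(\log H)^{\kappa_0}$ polynomials of degree at most $(\log H)^{\kappa_0}$.
\end{theorem}

This is~\cite[Theorem~2]{BNZ24} for restricted sub-Pfaffian sets, with semialgebraic sets filtered as
there by the empty Pfaffian chain. That filtration is converted into the number and degrees of
defining polynomials by effective semialgebraic geometry in a fixed dimension~\cite{BPR06}. The
bounds do not depend on $\varrho$, because the Pfaffian format and degree do not; this is used in
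the same way in the proof of~\cite[Corollary~1]{BNZ24}. It is essential for us that the last bound
does not involve $D$.

\begin{corollary}\label{cor:arc}
Suppose that $X$ contains more than $(D\log H)^{\kappa_0}$ integer points of norm at most $H$ with
distinct first coordinates. Then it contains an analytic arc $x\mapsto(x,y(x))$, where each $y_i$
satisfies a nonzero polynomial equation in $(x,y_i)$ of degree at most $(\log H)^{\kappa_1}$. Here
$\kappa_1$ depends only on $\varphi,p,k$.
\end{corollary}
\begin{proof}
The first coordinate $x$ is nonconstant on one of the manifolds, so $dx\ne0$ at one of its points.
There, $x$ and some of the other coordinates form a chart. Fix those other coordinates, and intersect
the ambient semialgebraic manifold with a small box. This gives an arc in $X$ that is a graph over
$x$. By effective quantifier elimination~\cite{BPR06}, its projection to the $(x,y_i)$-plane is
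described by polynomials of degree $(\log H)^{\O(1)}$. As the projection has no interior, one of
them, not the zero polynomial, vanishes on a subarc. On a smaller interval all $y_i$ are analytic.
\end{proof}

We also need a pigeonhole lemma.

\begin{lemma}\label{le:gap}
Let $E\subset\{1,\dots,N\}$ have $\eta N$ elements, and let $1\le J\le\eta N/4$ be an integer. For
some integer $1\le\tau\le4/\eta$, the set $E\cap(E-\tau J)$ has at least $\eta^2N/8$ elements.
\end{lemma}
\begin{proof}
Consider the gaps between consecutive elements of $E$ within each class modulo $J$, measured in units
of $J$. There are at least $3\eta N/4$ of them, and their sum is at most $N$. So at least $\eta N/2$
of them are at most $4/\eta$. Take the most frequent value among these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Unless it is eventually zero, $a_n$ is the first coordinate of a solution of a system over $K$. Choose
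$q$ by~(G1), and substitute $qx+\nu$ for $x$. Then $b_n=eY_n$ and $Y_{n+1}=A(n)Y_n$ for large $n$,
where $e=(1,0,\dots,0)$ and $A\in\GL_d(K)$ has a connected group. Passing to a quotient system, we
may assume that the rows $eA_k$, $k\ge0$, span $K^d$.

Suppose that $(b_n)$ is not trivial, and take $U$ and $\Lambda$ from Proposition~\ref{prop:A}. Then
\begin{equation}\label{eq:notU}
  \Lambda(n)Y_n\ne0\qquad\text{for all large }n.
\end{equation}
Indeed, write $A\Theta=\sigma(\Theta)A'$ with $A'$ constant and diagonal. If $\Lambda(n_0)Y_{n_0}=0$
for a large $n_0$, then $Y_{n_0}=\Theta(n_0)c$ for some $c$. Hence $Y_n=\Theta(n)(A')^{n-n_0}c$ for
$n\ge n_0$, and $(b_n)$ is trivial.

Let $\theta>0$ be small and $H=\exp(N^\theta)$. Let $E$ be the set counted in the theorem, and suppose
that $\#E\ge N^{1-\theta}$ for some $N$ that is large in terms of $\theta$. Constants in $\O(\theta)$
depend only on $A$ and $\Sigma$.

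{\em Step 1: recovering $Y_n$.} We construct a Hilbert cube. Start with $E_0=E$ and $S_0=\{0\}$, and
apply Lemma~\ref{le:gap} with $J=1$ repeatedly to get
\[
  E_{i+1}=E_i\cap(E_i-\tau_i),\qquad S_{i+1}=S_i\cup(S_i+\tau_i),\qquad 0\le i<d-1.
\]
Then $\tau_i\le N^{\O(\theta)}$, $\#E_i\ge N^{1-\O(\theta)}$, and $E_i+S_i\subset E$. Let $V_i$ be
spanned by the $eA_k$ with $k\in S_i$, so that $V_{i+1}=V_i+\sigma^{\tau_i}(V_i)A_{\tau_i}$. If
$V_{i+1}=V_i$, then $V_i$ is invariant for an iterate of $A$, hence for $A$, hence $V_i=K^d$.
Therefore $V_{d-1}=K^d$.

Choose $k_1,\dots,k_d\in S_{d-1}$ such that the matrix $C$ with rows $eA_{k_i}$ is invertible. We have
$\deg C^{-1}\le N^{\O(\theta)}$, and
\[
  Y_n=C^{-1}(n)\,(b_{n+k_1},\dots,b_{n+k_d})^{\mathsf T}
\]
for all large $n$ that are not poles of $C^{-1}$.

{\em Step 2: choosing the shift.} Let $\Sigma'$ consist of $2d$ copies of $\Sigma$ in disjoint
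variables. Let $\Gamma(x)z$ be $C^{-1}(x)$ applied to the values $z_1+\im z_2$ of the first $d$
copies. Let $\tilde\Gamma(x)z$ be $C^{-1}(x+j)$ applied to those of the last $d$ copies. Consider the
following conditions on $(x,y,z)$:
\begin{equation}\label{eq:cond}
\begin{gathered}
  (y,z)\text{ is a regular solution of }\Sigma',\qquad x\text{ is not a pole of }\Gamma,\tilde\Gamma,A_j,\\
  \tilde\Gamma(x)z=A_j(x)\Gamma(x)z,\qquad\Lambda(x)\Gamma(x)z\ne0.
\end{gathered}
\end{equation}
After clearing denominators and separating real and imaginary parts, they have the form $\mathcal P$
in~\eqref{eq:X}, with $v=(x,y)$. The number of conditions does not depend on $j$ or $N$. So we can fix
$\Delta\le N^{\O(\theta)}$, independently of $j$, which is at least $2$, $\deg C^{-1}$, and
$(\log H)^{\kappa_1}$.

Let $\kappa$ belong to $A$ and $\Sigma'$ as in Proposition~\ref{prop:A}. Apply Lemma~\ref{le:gap} to
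$E_{d-1}$ with $J=\lfloor\Delta^\kappa\rfloor+1$. We obtain $j$ with
\[
  \Delta^\kappa<j\le N^{\O(\theta)},\qquad\#\bigl(E_{d-1}\cap(E_{d-1}-j)\bigr)\ge N^{1-\O(\theta)}.
\]

{\em Step 3: counting.} For all but $N^{\O(\theta)}$ elements $n$ of the last set, there are an integer
vector $y$ of norm at most $H$ and a regular solution $(y,z)$ of $\Sigma'$ with $\Gamma(n)z=Y_n$ and
$\tilde\Gamma(n)z=Y_{n+j}$, such that $(n,y,z)$ satisfies~\eqref{eq:cond}. Here we have
used~\eqref{eq:notU}. Take $\varrho$ so large that it bounds all coordinates of these finitely many
points. The resulting set $X$ has $D\le N^{\O(\theta)}$, so $(D\log H)^{\kappa_0}\le N^{\O(\theta)}$.

If $\theta$ is small enough, Corollary~\ref{cor:arc} yields an arc $(x,y(x))$ in $X$ whose equations
have degree at most $\Delta$. Bounded sets defined by analytic conditions belong to an o-minimal
structure. Hence on a subinterval we can choose $z(x)$ continuously so that~\eqref{eq:cond} holds. By
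regularity $z(x)$ is analytic. Now Proposition~\ref{prop:A} gives $j\le\Delta^\kappa$, a
contradiction.
\end{proof}

\section{First Results}\label{se:res}

\begin{lemma}\label{le:closed}
For every closed form $f$ there is a Pfaffian system $\Sigma$ such that $f(n)$, whenever it is defined
and $n\ge1$, is a $\Sigma$-value of height at most $n+\mu_f(n)+1$.
\end{lemma}
\begin{proof}
Introduce an unknown for each subexpression. The functions $\e^{z}$, $(1+z^2)^{-1}$, $\arctan z$,
$\e^{-z^2}$, $\erf z$, taken for all unknowns $z$, form a Pfaffian chain. We determine each unknown
from earlier ones by an equation whose derivative with respect to the new unknown is nonzero. The
Jacobian matrix is then triangular and invertible.

For constants, $\exp$, $\arctan$, and $\erf$ the equation is obvious, and for $z=\log u$ we take
$\e^z=u$. For $z=x$ and $z=\lfloor u\rfloor$ we take $z=y$ with a new integer parameter $y$. For
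$\sin u$ and $\cos u$ we first determine an auxiliary unknown $v$ from
\[
  u=2\pi y+4\arctan v,
\]
where $y$ is an integer nearest to $u/2\pi$. Then $\e^{\im u}=(1+\im v)^2/(1-\im v)^2$, so $\sin u$ and
$\cos u$ are semialgebraic functions of $v$.

Finally, let $z=\psi(u)$ be semialgebraic, where $u$ is a tuple. At each point of the graph, one of
the polynomials describing the graph vanishes without vanishing identically in $z$. So $z$ is a simple
root of this polynomial or of one of its $z$-derivatives. Let $P_1,\dots,P_k$ be all these polynomials
and derivatives. We take the equation $\sum y_iP_i(u,z)=0$, where new parameters $y_i\in\{0,1\}$ select
a suitable one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(f(n))$ be holonomic. By Lemma~\ref{le:closed}, for every $\theta>0$ and large $N$, all but
boundedly many of the numbers $f(qn+\nu)$, $n\le N$, are $\Sigma$-values of height at most
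$\exp(N^\theta)$. By Theorem~\ref{thm:general} each of the $q$ subsequences is trivial, and hence so
is $(f(n))$. The converse is clear.
\end{proof}

Following~\cite{BGKL}, call $f$ {\em elementary in Khovanski{\u\i}'s sense} if it is composed of
rational functions, $\exp$, $\log$, and the trigonometric functions and their inverses, where the
arguments of $\sin$, $\cos$, and $\tan$ stay bounded. We can now solve problem~(i) of~\cite{BGKL}.

\begin{corollary}\label{cor:khov}
Let $f$ be elementary in Khovanski{\u\i}'s sense on ${[1,\infty[}$. Then $(f(n))$ is holonomic if and
only if
\[
  f(x)=\sum_{i=1}^m r_i(x)\lambda_i^x\qquad\text{for all large real }x,
\]
with $r_i\in\R(x)$ and $\lambda_i>0$.
\end{corollary}
\begin{proof}
Let $(f(n))$ be holonomic. By Theorem~\ref{thm:main} there are nonzero polynomials $p$ and $\chi$ such
that $\chi(\sigma)(pf)$ vanishes at all large integers. We work with germs at $+\infty$ of complex
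valued functions definable in the o-minimal structure $\R_{\mathrm{an},\exp}$~\cite{DM94}; the germ of
$f$ is one of them. Such a germ is zero if it vanishes at all large integers. Hence
$\chi(\sigma)(pf)=0$, and $pf$ is a sum of germs $h_\lambda$, each annihilated by a power of
$\sigma-\lambda$.

If $h_\lambda\ne0$, then some germ $h\ne0$ satisfies $\sigma h=\lambda h$. Since $h/|h|$ has a limit,
$\lambda>0$. Now $\lambda^{-x}h_\lambda$ is definable and agrees with a polynomial at the large
integers, so it is that polynomial. Divide by $p$ and take real parts. The converse is clear.
\end{proof}

The same proof works if real algebraic functions are admitted as building blocks. In~\cite{BGKL},
Khovanski{\u\i}'s theorem is applied only to quotients of $D$-finite functions, and a suitable
singularity has to be found in each case. Neither is needed here.

Triviality is usually easy to exclude. Collecting the dominant terms in~\eqref{eq:triv}, we see that a
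trivial sequence that is not eventually zero satisfies
\begin{equation}\label{eq:asy}
  a_n=n^k\rho^n\Bigl(\sum_i c_i\e^{\im\omega_in}+\O(1/n)\Bigr)
\end{equation}
with $k\in\Z$, $\rho>0$, and a nonzero trigonometric polynomial. In particular, a bounded sequence is
not trivial if it does not tend to zero and $a_n\e^{-\im\omega n}$ has mean value zero for every real
$\omega$. By the classical estimates for exponential sums~\cite{KN74}, this applies to
$\sin(n^\alpha)$ for $\alpha>0$, $\alpha\ne1$. It also applies to $\sin(\sqrt n+\sin n)$, because
$\e^{\im\sin x}$ is a uniform limit of trigonometric polynomials. So these sequences are not
holonomic.

Read in the other direction, our results show that familiar holonomic sequences have no closed form,
even on a fairly thin set.

\begin{corollary}\label{cor:none}
Let $a_n$ be $n!$, $\binom{2n}{n}$, or $1+\frac12+\dots+\frac1n$. If $f$ satisfies the hypothesis of
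Theorem~\ref{thm:main}, then $\#\{n\le N:f(n)=a_n\}=\O(N^{1-\theta})$ for some $\theta>0$.
\end{corollary}
\begin{proof}
On no arithmetic progression is the growth of $a_n$ compatible with~\eqref{eq:asy}. Apply
Theorem~\ref{thm:general} and Lemma~\ref{le:closed}.
\end{proof}

The growth condition cannot be relaxed to $\mu_f(n)\le\exp(\O(n^2))$. To see this, we use J.~Robinson's
device~\cite{Ro52} of reading off digits, here those of $(1+4^n)^{2n}$ in base $4^n$:
\begin{equation}\label{eq:rob}
  \binom{2n}{n}=\left\lfloor\frac{(1+4^n)^{2n}}{4^{n^2}}\right\rfloor
  -4^n\left\lfloor\frac{(1+4^n)^{2n}}{4^{n^2+n}}\right\rfloor,\qquad n\ge1.
\end{equation}
Neither argument is an integer, so the floors can be eliminated by
$\lfloor u\rfloor=u-\frac12+\frac1\pi\arctan\cot\pi u$. Likewise, the height in
Theorem~\ref{thm:general} cannot be raised to $4^N$, since $\binom{2n}{n}$ could then serve as a
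parameter.

\section{Transition Matrices of Small Degree}\label{se:small}

We begin the proof of Proposition~\ref{prop:A} with a gap principle for $\deg b_j$.

\begin{lemma}\label{le:small}
Let $b\in\mathrm{SL}_n(K)$. If $\deg b_j<j/n$ for some $j\ge1$, then the Galois group of $b$ is
diagonalizable.
\end{lemma}
\begin{proof}
By subadditivity, $\deg b_k=\tau k+o(k)$ with $\tau<1/n$. Since all determinants equal $1$, each $b_k$
is invertible at every point that is not one of its poles.

We first remove the finite poles. Suppose that the poles of $b$ in the class $\alpha+\Z$ lie in
$\{\alpha,\dots,\alpha+L-1\}$. For $0\le i\le k-L$, the outer factors in
\[
  b_k(x)=b_{k-L-i}(x+i+L)\,b_L(x+i)\,b_i(x)
\]
have no pole at $x=\alpha-i$. If $b_L$ had a pole at $\alpha$, then $b_k$ would have more than $k-L$
poles, contrary to $\tau<1$. Hence, for each $i\ge0$, the matrix $b_k$ has no pole at $\alpha-i$ when
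$k$ is large.

Let $\mathcal L$ be the set of $f\in K^n$ such that, for each $\beta\in\C$, the vector $b_kf$ has no
pole at $\beta$ for large $k$. For fixed $\beta$, this condition does not depend on $k$ once $k$ is
large. By the preceding paragraph, for all but finitely many $\beta$ it just says that $f$ has no pole
at $\beta$. So $\mathcal L$ is a free $\C[x]$-module of rank $n$. The map $f\mapsto b^{-1}\sigma(f)$ is
a bijection of $\mathcal L$, because $b_kb^{-1}\sigma(f)=\sigma(b_{k-1}f)$. If the columns of $T$ are a
basis of $\mathcal L$, it follows that $c=\sigma(T)^{-1}bT\in\GL_n(\C[x])$. Moreover,
$c_k=\sigma^k(T)^{-1}b_kT$ has degree $\tau k+o(k)$.

Put $\Psi f=\sigma^{-1}(cf)$ and $W_k=\sum_{i\le k}\Psi^i(\C^n)$. As $\Psi^if=\sigma^{-i}(c_if)$, the
space $W_k$ consists of polynomial vectors of degree at most $\tau k+o(k)$. Thus $\dim_\C W_k<k$ for
large $k$, and so $W_{k+1}=W_k$ for some $k$. Let the columns of $\Theta$ be a $\C$-basis of this
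$W_k$. Then $\Theta$ has rank $n$ over $K$, and $c\,\Theta=\sigma(\Theta)D$ with a constant invertible
matrix $D$. Hence $c$ is a quotient of a constant system, and~(G3) applies.
\end{proof}

For a connected linear algebraic group $G$, let $G^*$ be the identity component of the intersection of
the kernels of its characters. The next result is a zero estimate in the spirit of Shidlovskii's
lemma.

\begin{proposition}\label{prop:zero}
Let $B$ be a reduced system with connected group $G$. Let $F\subset\C[G]$ be a finite dimensional space
that is stable under left and right translations. There is $c>0$ with the following property. If
$P\in\C[x]\otimes F$ has degree at most $\Delta$ in $x$, where $\Delta\ge1$, and if $j>c\Delta$ and
$P(x,B_j(x))=0$, then
\[
  P(x,B_j(x)\gamma)=0\qquad\text{for all }\gamma\in G^*.
\]
\end{proposition}
\begin{proof}
Assume $P\ne0$, and put $Q(x,M)=P(x,B_j(x)M)$. Define a bijection $\Phi$ of $K\otimes F$ by
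\[
  (\Phi f)(x,M)=f(x+1,B(x)MB(x)^{-1}).
\]
The $K$-span of all $\Phi^iQ$ has a basis $Q,\Phi Q,\dots,\Phi^{p-1}Q$ with $p\le\dim F$. It is an
invariant subspace for the action of $B$ on $F$ by conjugation. By~(G2) it equals $K\otimes\mathcal N$,
where $\mathcal N\subset F$ is stable under conjugation. Since $Q$ vanishes at $M=1$, and $\Phi$
preserves this property, every element of $\mathcal N$ vanishes at $1$.

Write $(\mathsf L_\gamma f)(M)=f(\gamma^{-1}M)$ and $(\mathsf R_\gamma f)(M)=f(M\gamma^{-1})$, and use
the same symbols on $\bigwedge^pF$. From $B_j(x+i)B_i(x)=B_i(x+j)B_j(x)$ we get
\[
  (\mathsf L_{B_j}\Phi^iQ)(x,M)=P\bigl(x+i,\,B_i(x+j)MB_i(x)^{-1}\bigr).
\]
For $i<p$ the right side has degree $\O(\Delta)$ in $x$, uniformly in $j$. Let $v$ span
$\bigwedge^p\mathcal N$. Taking the exterior product over $i<p$, we find
\[
  \mathsf L_{B_j}v=f(x)w(x),
\]
where $f\in K$ and $w$ is a polynomial vector of degree $\O(\Delta)$.

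Let $\gamma\in G$. Stability under conjugation gives
$\mathsf L_\gamma\mathcal N=\mathsf R_\gamma\mathcal N$, so
$\mathsf L_\gamma v=c_\gamma\mathsf R_\gamma v$ with $c_\gamma\in\C$. Left and right translations
commute, and therefore
\[
  \mathsf L_{B_j}\mathsf L_\gamma v=f(x)\,c_\gamma\mathsf R_\gamma w(x).
\]
Thus, on the span $W$ of all $\mathsf L_\gamma v$, the operator $\mathsf L_{B_j}$ is $f(x)$ times a
polynomial matrix of degree $\O(\Delta)$. Note that $\dim W\le2^{\dim F}$.

Let $b$ be the image of $B$ in the representation $\operatorname{End}W$. Then $\det b=1$. The scalar
$f$ cancels in $b_j$, so $\deg b_j=\O(\Delta)$. If $c$ is large enough, Lemma~\ref{le:small} and~(G2)
show that $G$ acts on $\operatorname{End}W$ through a diagonalizable group. Hence $G^*$ acts on $W$ by
scalars, so $\mathsf L_\gamma\mathcal N=\mathcal N$ for $\gamma\in G^*$. For $h\in\mathcal N$ and
$\gamma\in G^*$ we conclude that $h(\gamma)=(\mathsf L_{\gamma^{-1}}h)(1)=0$. So $Q(x,\gamma)=0$.
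\end{proof}

\section{Derivatives of Solutions}\label{se:der}

Let $A\in\GL_d(K)$ have a connected group $G$, and put $\C_r=\C[t]/(t^{r+1})$. The {\em $r$th
prolongation} of $A$ is the system of size $d(r+1)$ given by multiplication with the Taylor expansion
$A(x+t)$ on $K\otimes\C_r^d$.

We use the parametrized Galois theory of Hardouin and Singer~\cite{HS08} in the following form, due to
Wibmer~\cite[Theorem~8 and its proof]{Wi12}. There are a $K$-algebra $R$ with commuting extensions of
$\sigma$ and $\delta$ and a fundamental matrix $Y\in\GL_d(R)$ such that $R$ is the union of the rings
\[
  R_r=K[Y,\delta Y,\dots,\delta^rY,1/\det Y],
\]
and $R_r$ is a Picard--Vessiot ring of the $r$th prolongation. A fundamental matrix of the latter is
multiplication by $Y(t)=\sum_k\delta^k(Y)t^k/k!$.

The group $G_r$ of $R_r$ acts by $Y(t)\mapsto Y(t)\gamma$, where $\gamma\in\GL_d(\C_r)$. We have
$G_0=G$, and the truncations $G_{r+1}\to G_r$ are surjective with unipotent kernels. So $G_r$ is
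connected and its characters come from $G$. In particular,
\begin{equation}\label{eq:codim}
  \dim G_r-\dim G_r^*\le d.
\end{equation}

Let $\g\subset\C[[t]]^{d\times d}$ be the inverse limit of the Lie algebras of the $G_r$; it maps onto
each of them. Its elements $X$ correspond to the $K$-derivations $D$ of $R$ that commute with $\sigma$,
by $DY(t)=Y(t)X$. Write $\partial=d/dt$. Since $\delta Y(t)=\partial Y(t)$, we have
\[
  [\delta,D]\,Y(t)=-Y(t)\,\partial X.
\]
The commutator $[\delta,D]$ is again a $K$-derivation commuting with $\sigma$. Hence $\g$ is stable
under $\partial$.

We need the theorem of Sch\"afke and Singer~\cite[Theorem~1]{SS19}: if $b\in\GL_n(K)$ and
$a\in K^{n\times n}$ satisfy $\delta b=\sigma(a)b-ba$, then $b$ is equivalent to a constant system. The
hypothesis says that the semilinear map $f\mapsto b^{-1}\sigma f$ commutes with the connection
$\delta-a$.

The next lemma is closely related to the results of~\cite{ADH21,Dr22}. The last part of its proof is
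the Galois theoretic proof of H\"older's theorem from~\cite{HS08}.

\begin{lemma}\label{le:bounded}
If $\dim G_r$ is bounded, then $A$ is equivalent to a constant diagonal system.
\end{lemma}
\begin{proof}
For large $r$ the truncations are isomorphisms. Fix such an $r$. Then $R=R_r$, and $\g$ is the Lie
algebra of $G_r$. Write $Y(t)=TZ$ and $\sigma Z=BZ$ as in~(G2), so that $R=K\otimes\C[G_r]$.

Let $\mathcal D$ be the space of $K$-derivations $\xi$ of $R$ that commute with all derivations from
$\g$. These are the invariant vector fields $\xi Z=XZ$, $X\in K\otimes\g$. The map
$\xi\mapsto\sigma\xi\sigma^{-1}$ acts on them by $X\mapsto\Ad(B)^{-1}\sigma X$. By the Jacobi identity
and $[\delta,\g]\subset\g$, the map $\xi\mapsto[\delta,\xi]$ preserves $\mathcal D$. It is a connection
that commutes with the former map. By the theorem of Sch\"afke and Singer and by~(G2) and~(G3), the
group $\Ad(G_r)$ is a torus.

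Thus $G_r$ modulo its center is a torus. So $G_r$ is nilpotent, and is the product of a central torus
and a unipotent group. The unipotent factor has trivial image in $\Ad(G_r)$, so it is central too.
Hence $G_r$ is the product of a torus and a vector group.

Let $W=\{w\in R:\sigma w-w\in K\}$. We claim that $W=K$. Sending $w$ to $\gamma\mapsto\gamma w-w$ embeds
$W/K$ into the space of additive characters of $G_r$, so $\dim_\C W/K<\infty$. Also $\delta W\subset W$.
For $w\in W$ there is therefore a nonzero $L\in\C[\delta]$ with $Lw\in K$. With $\beta=\sigma w-w$, we
get $L\beta\in(\sigma-1)K$.

A rational function lies in $(\sigma-1)K$ if and only if, for each $k\ge1$ and each class modulo $\Z$,
the coefficients of the partial fractions $(x-\alpha)^{-k}$ with $\alpha$ in that class sum to zero. If
this failed for $\beta$ in some class, with $k$ maximal, it would fail for $L\beta$ at order
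$k+\deg L$. So $\beta=\sigma f-f$ with $f\in K$, and $w-f\in\C$. The claim follows.

An additive character $\chi$ gives $\chi(Z)\in W=K$, so $\chi=0$. Hence $G_r$ is a torus. For a
multiplicative character $\chi$, the unit $z=\chi(Z)$ satisfies $\sigma z=az$ with $a=\chi(B)$. Then
$\delta z/z\in W=K$, so $\delta a/a\in(\sigma-1)K$. The orders of $a$ thus sum to zero in each class
modulo $\Z$, which means that $a=\lambda\sigma(f)/f$ with $\lambda\in\C$ and $f\in K$. Finally, $A$ is
equivalent to $B\bmod t$, hence to a diagonal matrix with entries of the form $\chi(B)$.
\end{proof}

By~(G2), each $G$-stable subspace $V\subset\C^d$ corresponds to an invariant subspace $U\subset K^d$,
characterized by $R\otimes U=Y(R\otimes V)$.

\begin{proposition}\label{prop:orbit}
There are a $G$-stable subspace $V\subset\C^d$, for which $U$ is trivial, and an integer $S\ge0$ such
that
\[
  \dim G_ru\ge r+1-S
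\]
for all $r$ and all $u\in\C_r^d$ with $u(0)\notin V$.
\end{proposition}
\begin{proof}
The space $\g$ is $t$-adically closed and stable under $\partial$. So it is the solution space of a
system of linear differential equations with constant coefficients. Bring this system into Smith
normal form over $\C[\partial]$. We obtain $P_i\in\C[\partial]^{d\times d}$ and $p_i\in\C[\partial]$,
$1\le i\le d^2$, with the following properties. Every $X\in\C[[t]]^{d\times d}$ is uniquely
$\sum_iP_i\psi_i$ with $\psi_i\in\C[[t]]$; the series $\psi_i=L_iX$ are obtained from $X$ by
differential operators $L_i$; and $X\in\g$ if and only if $p_i\psi_i=0$ for all $i$.

Let $I=\{i:p_i=0\}$ and $\g^\infty=\sum_{i\in I}P_i\C[[t]]$. This space has finite codimension in $\g$.
(It is a Lie algebra version of the strong identity component of Cassidy and Singer~\cite{CS11}.) Write
$P_i=\sum_{k=0}^SP_{ik}\partial^k$, and let $V$ be the common kernel of the matrices $P_{ik}$ with
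$i\in I$.

We first show that $\g^\infty$ is an ideal. Let $X\in\g$, $i\in I$, and $l\notin I$. The scalar
differential operator $\psi\mapsto L_l[X,P_i\psi]$ takes its values in the finite dimensional space
$\ker p_l$. A nonzero differential operator on $\C[[t]]$ has finite dimensional kernel, hence infinite
rank. So this operator is zero, and $[X,P_i\psi]\in\g^\infty$.

Now $\g^\infty$ annihilates $V$. For $v\in V$, $X\in\g$, and $i\in I$, it follows that
\[
  \sum_k(\partial^k\psi)\,P_{ik}Xv=X(P_i\psi)v-[X,P_i\psi]v=0\qquad\text{for all }\psi.
\]
Therefore $Xv\in V[[t]]$. In particular, $V$ is stable under the connected group $G$. The
prolongations of the restriction of $A$ to $U$ are subsystems of those of $A$. Their groups are the
restrictions of the $G_r$ to $\C_r\otimes V$, so their dimensions are at most $\dim\g/\g^\infty$. By
Lemma~\ref{le:bounded}, $U$ is trivial.

Finally let $u(0)\notin V$, and lift $u$ to a polynomial vector. For some $i\in I$, a coordinate of
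$\psi\mapsto(P_i\psi)u$ is an operator $\sum_{k\le S}c_k(t)\partial^k$ with some $c_k(0)\ne0$. Put
$h=\max_k(k-\ord c_k)\ge0$. The operator maps $t^n$ to $\iota(n)t^{n-h}$ plus higher terms, where
$\iota$ is a nonzero polynomial of degree at most $S$. Taking $n=h,\dots,h+r$, we see that its image
modulo $t^{r+1}$ has dimension at least $r+1-S$. Hence the same is true of $\g u\bmod t^{r+1}$, which
is the tangent space of $G_ru$.
\end{proof}

\section{The Proof of Property (A)}\label{se:A}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Take $V$, $U$, and $S$ from Proposition~\ref{prop:orbit}. Let $\Sigma$ have $m$ parameters, $s$
unknowns, and a chain of length $\ell$, and fix $r=S+d+s+\ell$. By~\eqref{eq:codim},
\begin{equation}\label{eq:big}
  \dim G_r^*u>s+\ell\qquad\text{whenever }u\in\C_r^d,\ u(0)\notin V.
\end{equation}
Apply~(G2) to the $r$th prolongation: $Y(t)=TZ$. Since $Y(t)$ and $Z$ commute with multiplication by
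$t$, we have $T\in\GL_d(K\otimes\C_r)$. Modulo $t$, the matrix $T$ maps $K\otimes V$ onto $U$. For the
reduced system $B\in G_r(K)$ we have $A_j(x+t)=\sigma^j(T)B_jT^{-1}$. These data do not depend on
$\Delta$ or $j$.

Given $y,z,\Gamma,\tilde\Gamma$ as in the proposition, form the Taylor expansions modulo $t^{r+1}$
\[
  u=T^{-1}\Gamma(x+t)z(x+t),\qquad\tilde u=\sigma^j(T)^{-1}\tilde\Gamma(x+t)z(x+t).
\]
For all $x$ in the interval outside a discrete set, the hypotheses give
\begin{equation}\label{eq:jets}
  \tilde u=B_j(x)u,\qquad u|_{t=0}\notin V.
\end{equation}

{\em Step 1: eliminating the transcendental functions.} Let $w(x)\in\C^p$ list the derivatives
$y,\dots,y^{(r)}$ and the coefficients of $T^{-1}\Gamma(x+t)$ and $\sigma^j(T)^{-1}\tilde\Gamma(x+t)$.
Put $\zeta=(z,\varphi(z))\in\C^{s+\ell}$. Differentiate $\Sigma$ implicitly, using the equations of
the chain. This expresses $z',\dots,z^{(r)}$ as polynomials in $y,\dots,y^{(r)}$, $\zeta$, and
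$1/\Jac(y,\zeta)$. Hence
\[
  u=\Psi(w,\zeta),\qquad\tilde u=\tilde\Psi(w,\zeta),
\]
where $\Psi$ and $\tilde\Psi$ are rational maps, regular where $\Jac\ne0$, that do not depend on
$\Delta$ or $j$.

Let $\mathcal C$ be the set of $(w,M)\in\C^p\times G_r$ for which some $\zeta\in\C^{s+\ell}$ satisfies
\[
  \Jac\ne0,\qquad\Psi(w,\zeta)|_{t=0}\notin V,\qquad\tilde\Psi(w,\zeta)=M\Psi(w,\zeta).
\]
By Chevalley's theorem, $\mathcal C$ is a finite union of pieces $\{Q_1=\dots=Q_k=0,\ Q_0\ne0\}$ with
$Q_i\in\C[w]\otimes\C[G_r]$. Fix these polynomials, and a finite dimensional space
$F\subset\C[G_r]$, stable under left and right translations, such that all of them lie in
$\C[w]\otimes F$.

For any $w$ and $M_0\in G_r$, the set
\begin{equation}\label{eq:fiber}
  \{\gamma\in G_r^*:(w,M_0\gamma)\in\mathcal C\}
\end{equation}
has smaller dimension than $G_r^*$. Indeed, each admissible $\zeta$ contributes either nothing or a
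coset of the stabilizer of $\Psi(w,\zeta)$ in $G_r^*$. By~\eqref{eq:big} this coset has codimension
greater than $s+\ell$, while $\zeta$ has only $s+\ell$ coordinates.

{\em Step 2: a relation with algebraic coefficients.} The coordinates of $w(x)$ lie in the field
$L=K(y_1,\dots,y_m)$. By~\eqref{eq:jets}, one of the pieces of $\mathcal C$ contains $(w(x),B_j(x))$ for
uncountably many $x$. For this piece, $Q_i(w,B_j)=0$ in $L$ for $1\le i\le k$.

Suppose that $Q_i(w,B_j\gamma)=0$ in $L$ for all $1\le i\le k$ and all $\gamma\in G_r^*$. At one of the
points $x$ just mentioned, the set~\eqref{eq:fiber} with $w=w(x)$ and $M_0=B_j(x)$ would then contain a
nonempty Zariski open subset of the irreducible group $G_r^*$. This is impossible. Hence for some
$Q=Q_i$ and some $\gamma\in G_r^*$ we have
\[
  Q(w,B_j)=0,\qquad Q(w,B_j\gamma)\ne0.
\]

{\em Step 3: descent to $K$.} We have $[L:K]\le\Delta^m$, and the monomials $y^\alpha$ with all
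exponents less than $\Delta$ span $L$ over $K$. The trace form is nondegenerate, and $B_j$ and
$B_j\gamma$ are defined over $K$. So for one of these monomials,
\[
  P(x,M)=\Tr_{L/K}\bigl(y^\alpha Q(w,M)\bigr)\in K\otimes F
\]
satisfies $P(x,B_j)=0$ and $P(x,B_j\gamma)\ne0$.

To bound the degree of $P$, use the absolute height on the algebraic closure of $K$. The height of a
function is its number of poles on a curve where it is defined, divided by the degree of that curve
over the $x$-line. It is subadditive under sums and products, invariant under inversion and
conjugation, and equal to the degree on $K$. Each $y_i$ has height at most $\Delta$. Differentiating
its minimal equation shows that $y_i',\dots,y_i^{(r)}$ are rational functions of $(x,y_i)$ of degree
$\O(\Delta)$, so they have height $\O(\Delta^2)$. The other coordinates of $w$ have height $\O(\Delta)$,
uniformly in $j$. Thus the coefficients of $y^\alpha Q(w,M)$ have height $\O(\Delta^2)$, and their
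traces have degree $\O(\Delta^{m+2})$.

After clearing denominators, $P\in\C[x]\otimes F$ has degree $\O(\Delta^{m+2})$ in $x$. Since
$P(x,B_j\gamma)\ne0$, Proposition~\ref{prop:zero} forces $j=\O(\Delta^{m+2})$. As $\Delta\ge2$, this is
the assertion.
\end{proof}

\section{Comments and Remarks}

Theorem~\ref{thm:general} says something even when the chain is empty. The system $z_1=z_2=0$ shows,
together with the Skolem--Mahler--Lech theorem for the trivial subsequences, that the zeros of a
holonomic sequence lie in finitely many progressions of zeros, apart from $\O(N^{1-\theta})$ exceptions
up to $N$. That the exceptions have density zero is due to B\'ezivin and Methfessel; see~\cite{BBY}.
The system $y_1z_1=y_2$, $z_2=0$ shows that, for a holonomic sequence of rationals, all but
$N^{1-\theta}$ of the first $N$ terms of each nontrivial subsequence $(a_{qn+\nu})$ have logarithmic
height greater than $N^\theta$. This may be compared with the lower bounds of order $\log n$ of Bell,
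Nguyen, and Zannier~\cite{BNZ22}, which need only that the generating function is irrational.

We have not determined the exact threshold for $\mu_f$. Theorem~\ref{thm:main} covers
$\exp(n^{o(1)})$, and~\eqref{eq:rob} is a counterexample at $\exp(\O(n^2))$. Our exponent $\theta$
depends on the recurrence and on the system, in particular through the exponent in
Theorem~\ref{thm:BNZ}. Thus the sequence $\sin(\e^n)$ is outside the scope of our results. So are the
powers of the gamma function and the zeta values treated in~\cite{BGKL}. We leave three questions open.
\begin{itemize}
\item[(i)] Does Theorem~\ref{thm:main} hold under the hypothesis $\mu_f(n)\le\exp(o(n))$?
\item[(ii)] Is there a nontrivial holonomic sequence that has a closed form with
$\mu_f(n)\le\exp(n^{2-\varepsilon})$ for some $\varepsilon>0$?
\item[(iii)] Is there an analogue of Theorem~\ref{thm:main} for holonomic sequences in several indices?
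\end{itemize}

\end{document}
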